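\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks[4]
\def\M{\mathcal{M}}
\def\F{\mathcal{F}}
\def\D{\mathcal{D}}
\def\J{\mathcal{J}}
\def\eps{\varepsilon}
\def\Tm{T_{\mathrm{max}}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Stability of Keller--Segel Systems under Weak Perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Neumann problem for
\[
\rho_t-\Delta\rho=-\nabla\cdot(\rho\nabla c),\qquad \gamma c_t-\Delta c+c=\rho,\qquad \gamma\in\{0,1\},
\]
in a smooth bounded domain of $\mathbb R^d$. Jiang proved that for $0<\M<1+\lambda_1$ the constant state $(\M,\M)$ attracts the data of mean $\M$ which are close to it in the critical space $L^{d/2}\times\dot W^{1,d}$. We show that for $d=2$ no critical norm is needed: it suffices that $\rho_0$ and $c_0$ be close to the constant in the weak topology of measures. For $d\geq3$ this is false in every domain. There we prove stability when $\rho_0-\M$ is small in $B^{-2}_{\infty,\infty}$, an exponent which cannot be lowered, while $c_0$ is bounded in $B^0_{\infty,\infty}$ and weakly close to a constant. The convergence takes place at the rate of the linearized system. We also give a necessary and sufficient condition for stability at the endpoint $\M=1+\lambda_1$. It holds on small discs and fails on large discs and on all balls of higher dimension. The key step is a uniform modulus of weak continuity for the cell density in the planar fully parabolic system, which depends on the initial signal only through its integral.

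{\bf Keywords}: Chemotaxis, Keller--Segel model, stability, weak topology, critical spaces.
\end{abstract}

\section{Introduction}
Let $\Omega\subset\mathbb R^d$, $d\geq2$, be a bounded domain with smooth boundary and let $\gamma\in\{0,1\}$. We are interested in the Keller--Segel system
\begin{equation}\label{KS}
\begin{cases}
\rho_t-\Delta\rho=-\nabla\cdot(\rho\nabla c),\qquad&x\in\Omega,\ t>0,\\
\gamma c_t-\Delta c+c=\rho,&x\in\Omega,\ t>0,\\
\partial_\nu\rho=\partial_\nu c=0,&x\in\partial\Omega,\ t>0,\\
\rho(x,0)=\rho_0(x),\quad\gamma c(x,0)=\gamma c_0(x),&x\in\Omega,
\end{cases}
\end{equation}
for a cell density $\rho$ and a chemical signal $c$. The mass of $\rho$ is conserved, and solutions may blow up \cite{BBTW,HW,Win13}. Every pair $(\M,\M)$ with $\M>0$ is a steady state, and the survey \cite[p.~1687]{BBTW} asks about global bounded solutions near it.

Let $\lambda_1$ be the first positive Neumann eigenvalue of $-\Delta$, and put
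\[
\mu_0=\lambda_1\Big(1-\frac{\M}{1+\lambda_1}\Big),\qquad \mu_1=\lambda_1-\frac12\Big(\sqrt{4\lambda_1\M+1}-1\Big).
\]
Extending the small-data theorems of Winkler \cite{Win10} and Cao \cite{Cao}, Jiang \cite[Theorems 1.1 and 1.2]{Jiang} proved the following. If $0<\M<1+\lambda_1$, the data have mean $\M$, and
\begin{equation}\label{old}
\|\rho_0-\M\|_{L^{d/2}(\Omega)}+\gamma\|\nabla c_0\|_{L^d(\Omega)}
\end{equation}
is small, then the solution is global and tends to $(\M,\M)$ at a prescribed exponential rate below $\mu_\gamma$. In the whole space, where the threshold is $\M=1$, the stability of constants was later studied in \cite{CKKW} and, including the threshold, in \cite{MWY,AKK}. For the J\"ager--Luckhaus variant of \eqref{KS}, Wang and Winkler \cite{WW} found the threshold for radial perturbations in $L^\infty$, and Choi and Seo \cite{CS} proved that singularities are generic at large mass in two dimensions.

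The norm \eqref{old} is scaling invariant, which suggests that it cannot be weakened by much. We show that in the plane it can be dispensed with altogether.

We need some notation. We write $\av f$ for the mean of $f$ over $\Omega$, $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $e^{t\Delta}$ for the Neumann heat semigroup. Given $\M>0$, we call the data \emph{admissible} if
\[
0\leq\rho_0\in C(\overline\Omega),\qquad\av{\rho_0}=\M,\qquad 0\leq\gamma c_0\in W^{1,\infty}(\Omega).
\]
We set
\[
Y_p(t)=\|\rho(t)-\M\|_p+\|\nabla c(t)\|_p
\]
and say that a solution \emph{relaxes} if it is global and $Y_\infty(t)\to0$. In this case $c(t)\to\M$ uniformly, because $\av{c(t)}=\M+\gamma(\av{c_0}-\M)e^{-t}$. We use three seminorms, all of which vanish on constants:
\begin{gather*}
\|f\|_*=\sup\Big\{\int_\Omega(f-\av f)\varphi:\ \varphi\in C^1(\overline\Omega),\ |\nabla\varphi|\leq1\Big\},\\
[f]_{-2}=\sup_{0<t\leq1}t\,\|e^{t\Delta}(f-\av f)\|_\infty,\qquad
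[f]_0=\sup_{0<t\leq1}t^{1/2}\|\nabla e^{t\Delta}f\|_\infty .
\end{gather*}
The first is the Kantorovich--Rubinstein distance from $f$ to its mean. For a sequence bounded in $L^1$, $\|f_n\|_*\to0$ just means that $f_n-\av{f_n}\to0$ weakly as measures on $\overline\Omega$. The other two are the heat semigroup forms of the norms of $B^{-2}_{\infty,\infty}$ and $B^0_{\infty,\infty}$.

Our first result concerns planar domains.

\begin{theorem}\label{T1}
Let $d=2$, $0<\M<1+\lambda_1$ and $K>0$. There are $\eps_0,C>0$, depending only on $\Omega,\M,K$, such that for all admissible data with $\gamma\av{c_0}\leq K$ and
\[
\eps:=\|\rho_0\|_*+\gamma\|c_0\|_*\leq\eps_0,
\]
the solution of \eqref{KS} is global and bounded, and $Y_\infty(t)\leq C\eps^{1/28}e^{-\mu_\gamma t}$ for all $t\geq1$.
\end{theorem}

For example, $\rho_0$ and $c_0$ may each consist of a large fixed number of evenly spread peaks of arbitrarily small width. Then $\|\rho_0-\M\|_1$ is nearly as large as the mass constraint allows. Moreover $\|\nabla c_0\|_2$, $[c_0]_0$ and $\|c_0\|_p$, $p>1$, are as large as we please.

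In general dimension we have the following.

\begin{theorem}\label{T2}
Let $d\geq2$, $0<\M<1+\lambda_1$ and $K>0$. There are $\eps_0,C>0$, depending only on $\Omega,\M,K$, such that for all admissible data with $\gamma[c_0]_0\leq K$ and
\[
\eps:=[\rho_0]_{-2}+\gamma\|c_0\|_*\leq\eps_0,
\]
the solution of \eqref{KS} is global and bounded, and $Y_\infty(t)\leq C\eps^{1/(d+2)}e^{-\mu_\gamma t}$ for all $t\geq1$.
\end{theorem}

Since $[\rho_0]_{-2}\leq C\|\rho_0-\M\|_{d/2}$ and $\|c_0\|_*+[c_0]_0\leq C\|\nabla c_0\|_d$, this contains both theorems of \cite{Jiang}, now with the rate $\mu_\gamma$ of the slowest linear mode. The signal need not be small in any critical norm. For instance, it may oscillate rapidly with large amplitude.

For $d\geq3$ the critical condition on the density cannot be removed.

\begin{theorem}\label{T3}
Let $d\geq3$, $\M>0$, $1\leq p<d/2$ and $1\leq q<d$. There is a sequence of admissible data converging to $(\M,\M)$ in $L^p(\Omega)\times W^{1,q}(\Omega)$, with $[c_0]_0$ bounded, none of whose solutions relaxes.
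\end{theorem}

Thus Theorem \ref{T1} fails in every domain of dimension $d\geq3$. Because $L^p\subset B^{-d/p}_{\infty,\infty}$, the space $B^{-2}_{\infty,\infty}$ in Theorem \ref{T2} cannot be replaced by $B^{-s}_{\infty,\infty}$ with $s>2$. The proof follows the low-energy constructions of \cite{HW,Win13}. For $\gamma=1$, in balls and for $p<2d/(d+2)$, $q=2$, Winkler \cite{Win13} obtains the stronger conclusion of finite-time blow-up.

It remains to find the exact range of $\M$. For $v\in C^1(\overline\Omega)$ with $\av v=0$ let
\[
\J(v)=\tfrac12\av{|\nabla v|^2+v^2}-\M\log\av{e^v}.
\]
Let $E$ be the eigenspace of $\lambda_1$, and let $\mathcal R$ be the inverse of $-\Delta-\lambda_1$ on the orthogonal complement of $E$ and the constants. Suppose that $\av{\phi^3}=0$ for all $\phi\in E$. By polarization, $\psi=\phi^2-\av{\phi^2}$ then lies in this complement, and we define
\[
A(\phi)=3\av{\phi^2}^2-\av{\phi^4},\qquad B(\phi)=\av{\psi\,\mathcal R\psi},\qquad
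\sigma(\Omega)=\min_{\phi\in E\setminus\{0\}}\frac{A(\phi)}{3\lambda_1B(\phi)}-1 .
\]
Here $B(\phi)>0$ for $\phi\neq0$, and $\sigma(\Omega)$ is invariant under dilations of $\Omega$.

\begin{theorem}\label{T4}
Let $d\geq2$.
\begin{enumerate}[(i)]
\item If $\M=1+\lambda_1$ and $0$ is a strict local minimizer of $\J$, then Theorems \ref{T1} and \ref{T2} remain valid with the estimate $Y_\infty(t)\leq C\min\{\eps,t^{-1}\}^\alpha$, $t\geq1$, for some $\alpha>0$.
\item For all other $\M\geq1+\lambda_1$ there are admissible data arbitrarily close to $(\M,\M)$ in $C^1(\overline\Omega)$ whose solutions do not relax.
\item Let $\M=1+\lambda_1$. If $\av{\phi^3}\neq0$ for some $\phi\in E$, then (ii) occurs. Otherwise (ii) occurs if $\sigma(\Omega)\lambda_1<1$, and (i) occurs, with $Y_\infty(t)\leq Ct^{-1/2}$ for $t\geq1$, if $\sigma(\Omega)\lambda_1>1$.
\item Let $\M=1+\lambda_1$. There is $R_*>0$ such that (i) occurs on discs of radius $R<R_*$ and (ii) on discs of radius $R>R_*$. If $\dim E\geq3$, in particular on every ball of dimension $d\geq3$, then (ii) occurs.
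\end{enumerate}
\end{theorem}

Let us compare these statements with earlier work on rough data, which concerns $\M=0$ in the whole space. Lemari\'e-Rieusset \cite{LR} treated small densities in the critical Morrey space. The use of $[\,\cdot\,]_{-2}$ for nonnegative functions goes back to this work. Deng and Li \cite{DL} treated data in the plane with $\rho_0$ small in $L^1$ and $c_0$ small in $\dot B^0_{\infty,\infty}$. Measures are allowed as densities in \cite{BM,BZ} for $\gamma=0$, and in \cite{BGK} for $\gamma=1$. In view of \cite{BM,BZ}, the case $\gamma=0$ of Theorem \ref{T1} is not surprising. For $\gamma=1$, these papers and \cite{CEM} take the initial signal in a scaling-invariant space. We know of no earlier stability theorem for $\gamma=1$ and $d\geq2$ in which the signal is controlled only as a measure.

The difficulty in Theorem \ref{T1} is that the free part $h=e^{t(\Delta-1)}c_0$ of the signal exerts a drift of size $t^{-3/2}$, which is not integrable at $t=0$. The free energy is of no direct use either, since no bound on its initial value is available. We therefore localize the energy to the region $\{h\lesssim t^{-2/3}\}$ and bound the flux of cells there. The rest of $\Omega$ is covered by discs of small total diameter, on which we flatten the test functions. This gives $\|\rho(t)-\rho_0\|_*\leq Ct^{1/12}$ (Proposition \ref{Pweak}). After a short time the solution is then small in the critical seminorms, and soon afterwards $Y_\infty$ is small. For the endpoint we combine a Lyapunov--Schmidt reduction, as in the bifurcation theory of steady states \cite{Sch,SS}, with \L ojasiewicz inequalities, which were applied to \eqref{KS} in \cite{FLP}.

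We do not claim that the powers of $\eps$ above are optimal. We also do not decide whether the bound on $[c_0]_0$ is necessary when $d\geq3$.

Section 2 collects preliminary facts. Section 3 contains the short-time estimates, which hold for every $\M>0$. Section 4 treats decay near the constant state, and the theorems are proved in Section 5.

\section{Preliminaries}
Constants $C$ may depend on $\Omega$, $\M$ and $K$, but not otherwise on the data. We write $a\simeq b$ if $C^{-1}b\leq a\leq Cb$. We put $m=\M|\Omega|$, $u=\rho-\M$ and $v=c-\av c$. Integrals are over $\Omega$ unless indicated otherwise, and balls $B_r(x)$ are intersected with $\Omega$.

The local theory is standard; see \cite[Lemmas 3.1 and 3.2]{BBTW} and \cite[Lemma 2.1]{Jiang}.

\begin{lemma}\label{Lloc}
For admissible data, \eqref{KS} has a unique nonnegative classical solution on a maximal interval $[0,\Tm)$, with $\rho$ continuous into $C(\overline\Omega)$ and $c$ continuous into $H^1(\Omega)$. For $t>0$ it is smooth and $\rho>0$. If $\Tm<\infty$, then $\|\rho(t)\|_p$ is unbounded for every $p>d/2$.
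\end{lemma}

For $\gamma=0$ we have $c(t)=\int_0^\infty e^{s(\Delta-1)}\rho(t)\,ds$. For $\gamma=1$ we have
\begin{equation}\label{split}
c=h+w,\qquad h(t)=e^{t(\Delta-1)}c_0,\qquad w(t)=\int_0^te^{(t-s)(\Delta-1)}\rho(s)\,ds .
\end{equation}

Next we recall the Gaussian bounds for the symmetric kernel $p_t(x,y)$ of $e^{t\Delta}$. See \cite{EI} for the upper bounds and \cite{CK} for the lower bound.

\begin{lemma}\label{Lheat}
For $0<t\leq2$ and $x,y\in\overline\Omega$,
\[
p_t(x,y)+t^{1/2}|\nabla_yp_t(x,y)|\leq Ct^{-d/2}e^{-|x-y|^2/(Ct)},\qquad p_t(x,y)\geq C^{-1}t^{-d/2}e^{-C|x-y|^2/t}.
\]
\end{lemma}

For $t\geq1$, $p_t$ is bounded below and $\nabla_yp_t$ decays exponentially. Hence there is $b\geq1$ such that
\begin{equation}\label{dom}
|\nabla_yp_t(x,y)|\leq Ct^{-1/2}p_{bt}(x,y),\qquad\|\nabla e^{t\Delta}f\|_\infty\leq Ct^{-1/2}\|f\|_\infty\qquad\text{for all }t>0.
\end{equation}
Lemma \ref{Lheat} also implies the usual $L^p$--$L^q$ estimates for $e^{t\Delta}$, $\nabla e^{t\Delta}$ and $e^{t\Delta}\nabla\cdot$. Since $\nabla e^{t\Delta}$ annihilates constants, it gives $\|\nabla e^{t\Delta}f\|_\infty\leq C\|\nabla f\|_\infty$ and $[f]_0\leq C\|f\|_{BMO}$ as well. Taking $\varphi=p_t(x,\cdot)$ in the definition of $\|f\|_*$, we find
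\begin{equation}\label{star}
\|e^{t\Delta}(f-\av f)\|_\infty\leq Ct^{-(d+1)/2}\|f\|_*,\qquad 0<t\leq2 .
\end{equation}

Last, we introduce the free energy. With $\rho_v=\M e^v/\av{e^v}$, it is
\begin{equation}\label{F}
\F(\rho,v)=\Big\langle\rho\log\frac{\rho}{\M}-uv+\frac12|\nabla v|^2+\frac12v^2\Big\rangle=\Big\langle\rho\log\frac\rho{\rho_v}\Big\rangle+\J(v).
\end{equation}
For both values of $\gamma$, differentiation along a solution gives
\begin{equation}\label{D}
\frac{d\F}{dt}=-\D,\qquad\D=\av{\rho|\nabla(\log\rho-v)|^2}+\av{(\Delta v-v+u)^2}.
\end{equation}

\begin{lemma}\label{Lneg}
Let $(\rho_0,c_0)$ be admissible for $\gamma=1$. If $\rho_0\not\equiv\M$ and $\F(\rho_0,c_0-\av{c_0})\leq0$, then the solution does not relax, either for $\gamma=1$ or for $\gamma=0$.
\end{lemma}
\begin{proof}
The initial energy is nonpositive also for $\gamma=0$, because $v(0)$ then minimizes $\F(\rho_0,\cdot)$. If the solution relaxes, then $\F\to0$, so $\F\equiv0$ and $\D\equiv0$. Hence $\rho_t\equiv0$, which contradicts $\rho_0\not\equiv\M$.
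\end{proof}

\section{Short-Time Estimates for Rough Data}
In this section $\M>0$ is arbitrary.

\subsection{Estimates in critical spaces: $d\geq2$}

\begin{proposition}\label{Pcrit}
For each $K>0$ there are $T_0\in(0,\frac12]$ and $\delta_0>0$ with the following property. If $\gamma[c_0]_0\leq K$ and $[\rho_0]_{-2}\leq\delta_0$, then $\Tm>T_0$ and
\begin{gather}
[\rho(t)]_{-2}\leq C\big([\rho_0]_{-2}+\sqrt t\,\big)\qquad\text{for }0\leq t\leq T_0,\label{crit1}\\
Y_\infty(T_0)\leq C\big([\rho_0]_{-2}+\gamma[c_0]_0\big).\label{crit2}
\end{gather}
\end{proposition}
\begin{proof}
Let $\ell(t)=\min\{t,1\}$. For $T<\min\{1,\Tm\}$ define
\[
U=U(T)=\sup_{0\leq t\leq T,\ \tau\geq0}\ell(t+\tau)\|e^{\tau\Delta}u(t)\|_\infty,\qquad V=V(T)=\sup_{0<t\leq T}t^{1/2}\|\nabla c(t)\|_\infty .
\]
Both are finite, $U$ is continuous in $T$, and $U(0)=[\rho_0]_{-2}$. By \eqref{dom},
\[
\|\nabla e^{\tau\Delta}\rho(s)\|_\infty\leq C\tau^{-1/2}\|e^{\tau\Delta/2}u(s)\|_\infty\leq\frac{CU}{\tau^{1/2}\ell(s+\tau/2)}\qquad(s\leq T).
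\]
We insert this into the formulas for $c$. For $\gamma=1$ we have $\tau=t-s$, so that $s+\tau/2\geq t/2$. For $\gamma=0$ we use $\int_0^\infty e^{-\tau}\tau^{-1/2}\ell(t+\tau/2)^{-1}d\tau\leq Ct^{-1/2}$. In both cases
\begin{equation}\label{V}
V\leq\gamma[c_0]_0+CU.
\end{equation}

Now fix $0<t\leq T$ and $\tau\geq0$. Put $S=t+\tau$ and $a(s)=\|e^{(S-s)\Delta}\rho(s)\|_\infty$ for $0\leq s\leq t$. For $t'\leq t$, Duhamel's formula reads
\[
\big(e^{(S-t')\Delta}\rho(t')-e^{S\Delta}\rho_0\big)(x)=\int_0^{t'}\!\!\int\nabla_yp_{S-s}(x,y)\cdot(\rho\nabla c)(y,s)\,dy\,ds .
\]
Since $\rho\geq0$ and $\|e^{b(S-s)\Delta}\rho(s)\|_\infty\leq a(s)$, \eqref{dom} yields
\[
\|e^{(S-t')\Delta}\rho(t')-e^{S\Delta}\rho_0\|_\infty\leq CV\int_0^{t'}\frac{a(s)\,ds}{\sqrt{s(S-s)}} .
\]
The integral of $(s(S-s))^{-1/2}$ over $(0,t)$ is at most $\pi\sqrt{t/S}$. Gronwall's inequality thus gives $a(s)\leq e^{CV}a(0)$, and then
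\[
\|e^{\tau\Delta}u(t)-e^{S\Delta}u(0)\|_\infty\leq CVe^{CV}\sqrt{t/S}\;a(0).
\]
We have $a(0)\leq\M+[\rho_0]_{-2}/\ell(S)$ and $\ell(S)\leq\sqrt S$. Therefore
\begin{equation}\label{U}
U\leq[\rho_0]_{-2}+CVe^{CV}\big([\rho_0]_{-2}+\sqrt T\,\big).
\end{equation}

As long as $U\leq1$, \eqref{V} gives $V\leq K+C$, and \eqref{U} gives $U\leq C([\rho_0]_{-2}+\sqrt T)$. Choose $\delta_0$ and $T_0$ so that the last expression is at most $\frac12$ for $T\leq T_0$. By continuity, the bound holds for all $T<\min\{T_0,\Tm\}$. Since $t\|u(t)\|_\infty\leq U$, Lemma \ref{Lloc} shows that $\Tm>T_0$, and \eqref{crit1} follows.

Finally, \eqref{V} and \eqref{U} imply
\[
U\leq[\rho_0]_{-2}+C(\gamma[c_0]_0+U)(\delta_0+\sqrt{T_0}\,).
\]
After decreasing $\delta_0$ and $T_0$ we can absorb $U$. This gives $U+V\leq C([\rho_0]_{-2}+\gamma[c_0]_0)$, and hence \eqref{crit2}.
\end{proof}

The next lemma shows that a weakly small signal becomes small in the critical seminorm.

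\begin{lemma}\label{Lrestart}
Let $\gamma=1$ and $0<t_0<\min\{1,\Tm\}$. Then
\[
[c(t_0)]_0\leq Ct_0^{-(d+1)/2}\|c_0\|_*+C\sup_{0\leq t\leq t_0}[\rho(t)]_{-2}.
\]
\end{lemma}
\begin{proof}
Let $\eta$ be the supremum on the right and let $0<\tau\leq1$. By \eqref{dom} and \eqref{star},
\begin{gather*}
\|\nabla e^{\tau\Delta}h(t_0)\|_\infty\leq C(t_0+\tau)^{-(d+2)/2}\|c_0\|_*,\\
\|\nabla e^{\tau\Delta}w(t_0)\|_\infty\leq C\eta\int_0^{t_0}(s+\tau)^{-3/2}ds\leq C\eta\,\tau^{-1/2}.
\end{gather*}
Multiply by $\tau^{1/2}$ and add.
\end{proof}

\subsection{Estimates in the weak topology: $d=2$}
In the plane, a nonnegative function which is weakly close to a constant has small mass in all small discs. This has two consequences. The second one is the familiar basis of local regularity criteria for \eqref{KS}; see \cite{NSS}.

\begin{lemma}\label{Lplane}
Let $d=2$, $f\geq0$ and $\av f=\M$.
\begin{enumerate}[(i)]
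\item If $\|f\|_*\leq1$, then $[f]_{-2}\leq C\|f\|_*^{2/3}$.
\item There is $\eps_1\in(0,1]$ such that $3\|f\|_2^2\leq\int|\nabla f|^2/f+C$ whenever $f$ is smooth and positive and $\|f\|_*\leq\eps_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $\|f\|_*\leq r^3$ with $0<r\leq1$. Testing with a cut-off function gives
\begin{equation}\label{mass}
\sup_x\int_{B_r(x)}f\leq C\big(r^2+r^{-1}\|f\|_*\big)\leq Cr^2 .
\end{equation}
For $t\leq r^2$, the Gaussian upper bound and \eqref{mass} give $t\|e^{t\Delta}f\|_\infty\leq Cr^2$, and also $t\M\leq Cr^2$. For $r^2\leq t\leq1$, \eqref{star} gives $t\|e^{t\Delta}(f-\M)\|_\infty\leq Cr^2$. This proves (i).

For (ii), cover $\Omega$ by discs $B_{r/2}(x_i)$ such that the discs $B_i=B_r(x_i)$ have bounded overlap. Apply the embedding $W^{1,1}(\Omega)\subset L^2(\Omega)$ to $f$ times a cut-off function of $B_i$. By the Cauchy--Schwarz inequality and \eqref{mass},
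\[
\int_{B_{r/2}(x_i)}f^2\leq C\Big(\int_{B_i}|\nabla f|+\frac1r\int_{B_i}f\Big)^2\leq Cr^2\int_{B_i}\frac{|\nabla f|^2}f+C\int_{B_i}f ,
\]
with $C$ independent of $r$. Sum over $i$, fix $r$ small, and put $\eps_1=r^3$.
\end{proof}

The following estimate is the heart of the paper.

\begin{proposition}\label{Pweak}
Let $d=2$, $\gamma=1$ and $\av{c_0}\leq K$. Suppose that $0<T\leq\min\{1,\Tm\}$ and that $\|\rho(t)\|_*\leq\eps_1$ for $0\leq t<T$. Then $T<\Tm$ and
\[
\|\rho(t)-\rho_0\|_*\leq Ct^{1/12}\qquad\text{for }0\leq t\leq T .
\]
\end{proposition}
\begin{proof}
We divide the argument into five steps.

\textbf{Step 1. A rough smoothing estimate.} Let $y=\int(\rho\log\rho+1)+\frac12\|\nabla c\|_2^2\geq0$. Then
\[
y'+\int\frac{|\nabla\rho|^2}\rho+\|\Delta c\|_2^2+\|\nabla c\|_2^2=-2\int\rho\Delta c\leq2\|\rho\|_2^2+\frac12\|\Delta c\|_2^2 .
\]
By Lemma \ref{Lplane}(ii),
\begin{equation}\label{y}
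y'+\|\rho\|_2^2+\tfrac12\|\Delta c\|_2^2\leq C\qquad\text{on }(0,T).
\end{equation}
Since $\|c\|_1\leq C$, we have $\|c\|_{H^2}\leq C(1+\|\Delta c\|_2)$. Moreover,
\[
\|\nabla c\|_2^3\leq C\|c\|_{H^2}^2\|c\|_1,\qquad\int\rho\log\rho\leq C\int\rho^{5/3}\leq Cm^{1/3}\|\rho\|_2^{4/3}.
\]
Thus $y'+C^{-1}y^{3/2}\leq C$, and so $y(t)\leq Ct^{-2}$ whatever the value of $y(0)$. Integrating \eqref{y}, we obtain
\begin{equation}\label{rough}
\int_\tau^T\big(\|\rho\|_2^2+\|c\|_{H^2}^2\big)\,dt\leq C\tau^{-2},\qquad0<\tau<T.
\end{equation}
By the inequality $\|\rho\|_4^2\leq C\|\rho\|_2\|\rho\|_{H^1}$,
\[
\frac d{dt}\|\rho\|_2^2=-2\|\nabla\rho\|_2^2-\int\rho^2\Delta c\leq C(1+\|\Delta c\|_2^2)\|\rho\|_2^2 .
\]
Hence $\|\rho(t)\|_2$ stays bounded as $t\nearrow T$, and $T<\Tm$.

From now on we fix $\tau\in(0,T/2]$ and work on $I=[\tau,2\tau]$. Our aim is
\begin{equation}\label{dyadic}
\|\rho(2\tau)-\rho(\tau)\|_*\leq C\tau^{1/12}.
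\end{equation}
The left side is always at most $Cm$, so we may assume that $\tau$ is smaller than a fixed constant. We set $L=\tau^{-2/3}$.

\textbf{Step 2. The two parts of the signal.} We use the splitting \eqref{split}. Since $\|c_0\|_1\leq C$, the smoothing estimates for the heat semigroup give, for $0<t\leq2$,
\begin{equation}\label{h}
\|\nabla h\|_\infty+\|h\|_{H^2}\leq Ct^{-3/2},\qquad\|h_t\|_\infty\leq Ct^{-2},\qquad\|h_{tt}\|_\infty\leq Ct^{-3}.
\end{equation}
Positivity improves the bound on $h_t$ where $h$ is not too large. For $t\in I$ and $s=\frac14\tau^{7/6}$ we have $0\leq h(x,t\pm s)\leq h(x,t)\pm sh_t(x,t)+Cs^2\tau^{-3}$. Therefore
\begin{equation}\label{ht}
|h_t|\leq2L/s+Cs\tau^{-3}\leq C\tau^{-11/6}\qquad\text{wherever }h\leq2L,\ t\in I.
\end{equation}

As for $w$, we have $\|e^{t\Delta}\rho\|_{H^\vartheta}\leq Cmt^{-(1+\vartheta)/2}$ for $0\leq\vartheta\leq1$ and $t\leq1$. So $\|w(t)\|_{H^\vartheta}\leq C_\vartheta$ for every $\vartheta<1$. Put
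\[
N=1+\|\rho\|_2+\|w\|_{H^2},\qquad\Lambda=1+\int\rho\,(|\log\rho|+w)^2+\|w\|_{H^1}^2 .
\]
We interpolate between $H^\vartheta$ and $H^2$ with $\vartheta$ close to $1$, and use $H^{\vartheta'}\subset L^\infty\cap H^1$ for $\vartheta'>1$. This bounds $\|w\|_\infty+\|w\|_{H^1}$ by a constant times any prescribed positive power of $N$. The same holds for $\int\rho\log^2\rho$, by interpolation between $L^1$ and $L^2$. In particular $\Lambda\leq CN^{1/9}$. By \eqref{rough} and \eqref{h}, $\int_IN^2\leq C\tau^{-2}$. H\"older's inequality now gives
\begin{equation}\label{Lam}
\|\Lambda\|_{L^3(I)}\leq C\tau^{1/6},\qquad\|\Lambda\|_{L^1(I)}\leq C\tau^{5/6}.
\end{equation}

\textbf{Step 3. A localized energy.} Fix a smooth function $\xi:[0,\infty)\to[0,1]$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Put
\[
\eta=\xi(h/L),\qquad\chi=\eta^2,\qquad g(s)=\int_0^s\xi(s'/L)^2\,ds' .
\]
Then $0\leq g\leq2L$, $\nabla g(h)=\chi\nabla h$ and $\partial_tg(h)=\chi h_t$. By \eqref{h} and \eqref{ht}, on $\Omega\times I$ we have
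\begin{equation}\label{cut}
|\nabla\eta|^2+|\chi_t|\leq C\tau^{-5/3},\qquad\chi|h_t|\leq C\tau^{-11/6}.
\end{equation}
Define
\[
e=\rho\log\rho-\rho-\rho w+\tfrac12|\nabla w|^2+\tfrac12w^2,\qquad G(t)=\int\big(\chi e-\rho\,g(h)\big).
\]
Then $\int|e|\leq C\Lambda$ and $|G|\leq C(\Lambda+L)$.

Let $\mathbf f=\rho\nabla(\log\rho-w-h)$, so that $\rho_t=\nabla\cdot\mathbf f$ and $\mathbf f\cdot\nu=0$. Since $w_t=\Delta w-w+\rho$ and $\partial_\nu w=0$, integration by parts gives
\begin{align*}
G'&=\int\chi_te-\int\rho\chi h_t+\int\rho_t\big(\chi(\log\rho-w)-g(h)\big)+\int\chi\big(\nabla w\cdot\nabla w_t+ww_t-\rho w_t\big)\\
&=\int\chi_te-\int\rho\chi h_t-\int\chi\frac{|\mathbf f|^2}\rho-\int(\log\rho-w)\,\mathbf f\cdot\nabla\chi-\int\chi w_t^2-\int w_t\nabla w\cdot\nabla\chi .
\end{align*}
Thanks to the choice of $g$, no term containing $h\nabla\chi$ appears. We use $\nabla\chi=2\eta\nabla\eta$, Young's inequality and \eqref{cut} to get
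\begin{align*}
G'+\frac12\int\chi\frac{|\mathbf f|^2}\rho&\leq\int\chi_te-\int\rho\chi h_t+\int\big(2\rho(\log\rho-w)^2+|\nabla w|^2\big)|\nabla\eta|^2\\
&\leq C\tau^{-5/3}\Lambda+C\tau^{-11/6}.
\end{align*}

Let $\zeta(t)=\tau^{-1}\sqrt{(t-\tau)(2\tau-t)}$. This function vanishes at both ends of $I$ and satisfies
\[
\zeta\leq1,\qquad\|\zeta'\|_{L^1(I)}=1,\qquad\|\zeta'\|_{L^{3/2}(I)}=C\tau^{-1/3},\qquad\int_I\zeta^{-1}=\pi\tau .
\]
Multiply the last differential inequality by $\zeta$ and integrate over $I$. By \eqref{Lam},
\[
\int_I\zeta\int\chi\frac{|\mathbf f|^2}\rho\leq C\int_I|\zeta'|(\Lambda+L)+C\tau^{-5/6}\leq C\big(\tau^{-1/6}+\tau^{-2/3}+\tau^{-5/6}\big)\leq C\tau^{-5/6}.
\]
Let $H=\{x\in\Omega:h(x,t)>L\text{ for some }t\in I\}$. Since $\chi=1$ on $(\Omega\setminus H)\times I$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{flux}
\int_I\int_{\Omega\setminus H}|\mathbf f|\leq\big(C\tau^{-5/6}\big)^{1/2}(\pi m\tau)^{1/2}\leq C\tau^{1/12}.
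\end{equation}

\textbf{Step 4. The set $H$ is thin.} Let $r=\tau^{5/12}$. By Lemma \ref{Lheat}, for $t\in I$,
\[
h(x,t)\leq\frac C\tau\int_{B_r(x)}c_0+\frac C\tau\exp\big(-\tau^{-1/6}/C\big).
\]
For small $\tau$ the last term is below $L/2$. Hence $\int_{B_r(x)}c_0\geq\tau^{1/3}/C$ for every $x\in H$. A $2r$-separated subset of $H$ therefore has at most $C\tau^{-1/3}$ points. Taking a maximal one, we cover $H$ by finitely many discs of radius $2r$ whose diameters add up to at most $C\tau^{-1/3}r=C\tau^{1/12}$.

\textbf{Step 5. Flattening the test function.} Let $\varphi\in C^1(\overline\Omega)$ with $|\nabla\varphi|\leq1$. As $\partial\Omega$ is smooth, $\varphi$ has Euclidean Lipschitz constant at most $C$. By Step 4, $\varphi(H)$ lies in a finite union of intervals of total length at most $C\tau^{1/12}$. Choose a continuous $\beta:\mathbb R\to[0,1]$ which equals $1$ on these intervals and has $\int_{\mathbb R}\beta\leq C\tau^{1/12}$. Set
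\[
\tilde\varphi(x)=\varphi(x)-\int_{-\infty}^{\varphi(x)}\beta(s)\,ds .
\]
Then $|\tilde\varphi-\varphi|\leq C\tau^{1/12}$ and $|\nabla\tilde\varphi|\leq1$, while $\nabla\tilde\varphi=0$ on $H$. By \eqref{flux},
\[
\Big|\int(\rho(2\tau)-\rho(\tau))\varphi\Big|\leq2m\|\tilde\varphi-\varphi\|_\infty+\Big|\int_I\int\mathbf f\cdot\nabla\tilde\varphi\Big|\leq C\tau^{1/12}.
\]
This is \eqref{dyadic}. Summing it over $\tau=2^{-k}t$, $k\geq1$, and using the continuity of $\rho$ at $t=0$, we complete the proof.
\end{proof}

\section{Decay Properties near the Constant State}
We first record how decay in $L^2$ passes to $L^\infty$.

\begin{lemma}\label{Lsmooth}
Let $0<t_1\leq t<\Tm$ and suppose that $\rho\leq\M+1$ on $[t_1,t]$. Then
\[
Y_\infty(t)\leq CY_\infty(t_1)\quad\text{if }t\leq t_1+1,\qquad Y_\infty(t)\leq C\sup_{[t-1,t]}Y_2\quad\text{if }t\geq t_1+1.
\]
\end{lemma}
\begin{proof}
We apply Duhamel's formula to $u_t=\Delta u-\nabla\cdot(\rho\nabla c)$, using $|\rho\nabla c|\leq C|\nabla c|$. If $\gamma=1$, we also apply it to $v_t=\Delta v-v+u$. If $\gamma=0$, we use instead $\|\nabla c\|_q\leq C\|u\|_p$, which holds for $0\leq\frac1p-\frac1q<\frac1d$.

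For $t\leq t_1+1$ this gives
\[
Y_\infty(t)\leq CY_\infty(t_1)+C\int_{t_1}^t(t-s)^{-1/2}Y_\infty(s)\,ds,
\]
and the first claim follows from the singular Gronwall inequality. For $\frac1p-\frac1q=\frac1{2d}$, the $L^p$--$L^q$ estimates and $\|v\|_p\leq C\|\nabla c\|_p$ give
\[
Y_q(t)\leq CY_p\big(t-\tfrac1d\big)+C\int_{t-1/d}^t(t-s)^{-3/4}Y_p(s)\,ds+CY_p(t)\leq C\sup_{[t-1/d,\,t]}Y_p .
\]
After $d$ such steps we arrive from $p=2$ at $q=\infty$.
\end{proof}

\subsection{The case $\M<1+\lambda_1$}

\begin{proposition}\label{Pexp}
Let $0<\M<1+\lambda_1$. There is $\eta_0>0$ such that, if $Y_\infty(t_1)\leq\eta_0$ for some $t_1>0$, then $\Tm=\infty$ and $Y_\infty(t)\leq CY_\infty(t_1)e^{-\mu_\gamma(t-t_1)}$ for $t\geq t_1$.
\end{proposition}
\begin{proof}
We use the energy of \cite[Lemmas 3.1 and 3.4]{Jiang}, namely $\mathcal E=\|u\|_2^2+\gamma\M\|\nabla c\|_2^2\simeq Y_2^2$. It satisfies $\frac12\mathcal E'+Q=\int u\nabla c\cdot\nabla u$, where
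\[
Q=\|\nabla u\|_2^2-(1+\gamma)\M\int\nabla u\cdot\nabla c+\gamma\M\big(\|\Delta c\|_2^2+\|\nabla c\|_2^2\big).
\]
We claim that
\begin{equation}\label{Q}
Q\geq\frac{\mu_\gamma}{\lambda_1}\|\nabla u\|_2^2+\gamma\mu_\gamma\M\|\nabla c\|_2^2\geq\mu_\gamma\mathcal E .
\end{equation}
For $\gamma=0$ this follows from $\|\nabla c\|_2\leq\|\nabla u\|_2/(1+\lambda_1)$. For $\gamma=1$, put $\delta=1-\mu_1/\lambda_1\in(0,1)$, so that $\lambda_1+1-\M/\delta=\mu_1$. Then use $\|\Delta c\|_2^2\geq\lambda_1\|\nabla c\|_2^2$ and $2\M|\nabla u||\nabla c|\leq\delta|\nabla u|^2+\M^2|\nabla c|^2/\delta$.

By \eqref{Q}, $|\int u\nabla c\cdot\nabla u|\leq C_1Y_\infty Q$. As long as $Y_\infty\leq\min\{1,1/(2C_1)\}$, we thus have
\begin{equation}\label{E}
\mathcal E'\leq-2\mu_\gamma(1-C_1Y_\infty)\mathcal E\leq-\mu_\gamma\mathcal E .
\end{equation}
Lemma \ref{Lsmooth} then gives $Y_\infty(t)\leq CY_\infty(t_1)e^{-\mu_\gamma(t-t_1)/2}$. If $\eta_0$ is small, a continuity argument shows that this holds up to $\Tm$, so $\Tm=\infty$. In particular $\int_{t_1}^\infty Y_\infty\leq C$. The first inequality in \eqref{E} and Lemma \ref{Lsmooth} now give the full rate.
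\end{proof}

\subsection{The case $\M=1+\lambda_1$}
The $L^2$-gradient of $\J$, taken with respect to the normalized measure, is $\J'(v)=-\Delta v+v+\M-\rho_v$. It is an analytic map from the mean-zero functions in $C^{2,1/2}(\overline\Omega)$ with $\partial_\nu v=0$ to the mean-zero functions in $C^{1/2}(\overline\Omega)$. Its derivative at $0$ is $-\Delta-\lambda_1$.

By the implicit function theorem, for small $\phi\in E$ there is a unique small $\omega(\phi)\perp E$ with $\J'(\phi+\omega(\phi))\in E$. It is analytic in $\phi$ and of order $O(|\phi|^2)$. The function
\[
j(\phi)=\J(\phi+\omega(\phi))
\]
is real analytic near $0\in E$, and $\nabla j(\phi)=\J'(\phi+\omega(\phi))$.

Given a mean-zero $v$ that is small in $C^1(\overline\Omega)$, let $\phi$ be its orthogonal projection onto $E$ and write $v=\phi+\omega(\phi)+z$, so that $z\perp E$. For $\tilde v$ small in $L^\infty$,
\begin{equation}\label{coer}
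\J''(\tilde v)(z,z)=\av{|\nabla z|^2-\lambda_1z^2}+O\big(\|\tilde v\|_\infty\|z\|_2^2\big)\simeq\|z\|_{H^1}^2 .
\end{equation}
Since $\J'(\phi+\omega(\phi))\perp z$, it follows that
\begin{equation}\label{Jj}
\J(v)-j(\phi)\simeq\|z\|_{H^1}^2 .
\end{equation}
Hence $0$ is a strict local minimizer of $\J$ if and only if it is one of $j$.

In that case the two \L ojasiewicz inequalities for real analytic functions \cite[Section 6]{BiM} provide $n\geq2$ and $\beta\in(\frac12,1)$ such that
\begin{equation}\label{Loj}
|\phi|^n\leq Cj(\phi),\qquad j(\phi)^\beta\leq C|\nabla j(\phi)|\qquad\text{for small }\phi .
\end{equation}

\begin{proposition}\label{Palg}
Let $\M=1+\lambda_1$ and suppose that \eqref{Loj} holds. There is $\eta_0>0$ such that, if $Y_\infty(t_1)\leq\eta_0$ for some $t_1>0$, then $\Tm=\infty$ and
\[
Y_\infty(t)\leq C\min\Big\{Y_\infty(t_1)^2,\ (1+t-t_1)^{-1/(2\beta-1)}\Big\}^{1/n}\qquad\text{for }t\geq t_1.
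\]
\end{proposition}
\begin{proof}
We work on an interval starting at $t_1$ on which $Y_\infty$ stays below a small constant. Let $Z=\|\rho-\rho_v\|_2^2+\|z\|_{H^1}^2$. Since $\rho$ and $\rho_v$ are both close to $\M$ and have the same mean, \eqref{F} and \eqref{Jj} give
\[
\F-j(\phi)\simeq Z .
\]
Also $Y_2\leq C(|\phi|+Z^{1/2})$. Hence $Y_2^n\leq C\F$ by \eqref{Loj}.

Next we bound $\D$ from below. The function $f=\log(\rho/\rho_v)$ has mean zero with respect to the weight $\rho_v(e^f-1)/f$, which lies between two positive constants. Poincar\'e's inequality therefore gives
\[
\|\rho-\rho_v\|_2^2\leq C\|f\|_2^2\leq C\|\nabla f\|_2^2\leq C\D .
\]
Since $\J'(v)=(\rho-\rho_v)-(\Delta v-v+u)$, we also have $\|\J'(v)\|_2^2\leq C\D$. By \eqref{coer}, $\|z\|_{H^1}^2\leq C\av{\J'(v)z}$, so that $\|z\|_{H^1}\leq C\|\J'(v)\|_2$. Projecting $\J'(v)-\J'(\phi+\omega(\phi))$ onto $E$, we obtain $|\nabla j(\phi)|\leq C(\|\J'(v)\|_2+\|z\|_2)$. Altogether,
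\[
\F^{2\beta}\leq C\big(Z+j(\phi)^{2\beta}\big)\leq C\big(Z+|\nabla j(\phi)|^2\big)\leq C\D=-C\F' .
\]
As $\F(t_1)\leq CY_\infty(t_1)^2$, this differential inequality and Lemma \ref{Lsmooth} give the stated bound on the interval in question. For small $\eta_0$, a continuity argument extends it to $[t_1,\Tm)$, and so $\Tm=\infty$.
\end{proof}

\section{Proof of Theorems \ref{T1}--\ref{T4}}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}, and of Theorem \ref{T4}(i)]
We may assume that $\eps>0$. Let $\theta=1/28$ under the hypotheses of Theorem \ref{T1}, and $\theta=1/(d+2)$ under those of Theorem \ref{T2}. We claim that, for any $\M>0$ and small $\eps_0$, there is $t_0\leq\frac12$ with $t_0<\Tm$ and
\begin{equation}\label{goal}
[\rho(t_0)]_{-2}+\gamma[c(t_0)]_0\leq C\eps^\theta .
\end{equation}

If $\gamma=0$, we take $t_0=0$. The claim is then trivial for Theorem \ref{T2} and follows from Lemma \ref{Lplane}(i) for Theorem \ref{T1}.

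Let $\gamma=1$. For Theorem \ref{T2} we take $t_0=\eps^{2/(d+2)}$. Proposition \ref{Pcrit} gives $t_0<\Tm$ and $[\rho(t)]_{-2}\leq C\eps^\theta$ on $[0,t_0]$. Since $t_0^{-(d+1)/2}\eps=\eps^\theta$, Lemma \ref{Lrestart} yields \eqref{goal}.

For Theorem \ref{T1} we take $t_0=\eps^{9/14}$. Let $T>0$ be the largest number not exceeding $\min\{t_0,\Tm\}$ such that $\|\rho(t)\|_*\leq\eps_1$ on $[0,T)$. By Proposition \ref{Pweak}, $T<\Tm$ and
\[
\|\rho(t)\|_*\leq\eps+Ct_0^{1/12}\leq C\eps^{3/56}<\eps_1\qquad\text{on }[0,T].
\]
Hence $T=t_0$. Lemma \ref{Lplane}(i) gives $[\rho(t)]_{-2}\leq C\eps^{1/28}$ on $[0,t_0]$. Since $t_0^{-3/2}\eps=\eps^{1/28}$, Lemma \ref{Lrestart} again yields \eqref{goal}.

Now we restart the solution at $t_0$ and apply Proposition \ref{Pcrit} with $K=1$. At the time $t_1=t_0+T_0\leq1$ we get $Y_\infty(t_1)\leq C\eps^\theta$. Theorems \ref{T1} and \ref{T2} follow from Proposition \ref{Pexp}, and Theorem \ref{T4}(i) follows from Proposition \ref{Palg}.
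\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Assume that $0\in\Omega$, and fix $\theta\in(0,1)$ with $\theta(d-2)<d/p-2$. For small $\delta>0$ put $r=\delta^{1-\theta}$ and $\kappa=r^{d-2}$. Let $\psi_\delta$ be a smooth probability density supported in $B_\delta(0)$ with $\psi_\delta\leq C\delta^{-d}$. Define
\[
\rho_0=\Big(1-\frac\kappa m\Big)\M+\kappa\psi_\delta,\qquad
c_0=\M+\frac{d+1}\theta\min\Big\{\log_+\frac r{|x|},\ \log\frac r\delta\Big\}.
\]
These data are admissible. As $\delta\to0$,
\[
\|\rho_0-\M\|_p\leq C\delta^{d/p-2-\theta(d-2)}\to0,\qquad\|c_0-\M\|_{W^{1,q}}^q\leq Cr^{d-q}\to0 .
\]
The function $c_0$ is a Lipschitz function of $\log|x|$, uniformly in $\delta$. So $[c_0]_0\leq C\|c_0\|_{BMO}$ stays bounded.

By convexity, $\int\rho_0\log(\rho_0/\M)\leq\kappa(d\log\frac1\delta+C)$. On $B_\delta(0)$ we have $c_0=\M+(d+1)\log\frac1\delta$, whence $\int(\rho_0-\M)c_0\geq\kappa((d+1)\log\frac1\delta-C)$. Finally $\|c_0-\av{c_0}\|_{H^1}^2\leq Cr^{d-2}=C\kappa$, because $d\geq3$. Therefore
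\[
|\Omega|\,\F(\rho_0,c_0-\av{c_0})\leq\kappa\Big(C-\log\frac1\delta\Big)<0
\]
for small $\delta$, and Lemma \ref{Lneg} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(ii)--(iv)]
(ii) If $\M>1+\lambda_1$, then $\J(\phi)=\frac12(1+\lambda_1-\M)\av{\phi^2}+O(|\phi|^3)<0$ for small nonzero $\phi\in E$. So in all cases under (ii) there are nonzero $v_k\to0$ in $C^1(\overline\Omega)$ with mean zero and $\J(v_k)\leq0$. By \eqref{F}, the data $(\rho_{v_k},\M+v_k)$ have energy $\J(v_k)$. Now apply Lemma \ref{Lneg}.

(iii) For $\M=1+\lambda_1$ we have the expansion
\[
\J(v)=\frac12\av{|\nabla v|^2-\lambda_1v^2}-\frac\M6\av{v^3}+\frac\M{24}\big(3\av{v^2}^2-\av{v^4}\big)+O(\|v\|_\infty^5).
\]
Hence $j(\phi)=-\frac\M6\av{\phi^3}+O(|\phi|^4)$, which takes negative values near $0$ unless the cubic form vanishes on $E$. If it vanishes, then $\omega(\phi)=\frac\M2\mathcal R\psi+O(|\phi|^3)$, and
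\[
j(\phi)=\frac\M{24}\big(A(\phi)-3\M B(\phi)\big)+O(|\phi|^5).
\]
The quartic part takes a negative value if $\lambda_1(1+\sigma)<\M$, that is, if $\sigma\lambda_1<1$. It is positive definite if $\sigma\lambda_1>1$. In the latter case $j\simeq|\phi|^4$ and $\phi\cdot\nabla j\simeq|\phi|^4$. So \eqref{Loj} holds with $n=4$ and $\beta=\frac34$, and Proposition \ref{Palg} gives the rate $t^{-1/2}$.

(iv) First let $\dim E\geq3$. By (iii) we may assume that the cubic form vanishes. Take $\Phi=(\phi_1,\phi_2,\phi_3)$ with $\phi_i\in E$ and $\av{\phi_i\phi_k}=\delta_{ik}$. The average of $\av{(a\cdot\Phi)^4}$ over $a\in S^2$ is $\frac15\av{|\Phi|^4}\geq\frac95$. So some $\phi\in E$ has $\av{\phi^2}=1$ and $k:=\av{\phi^4}\geq\frac95$.

Testing the eigenvalue equation with $\phi^3$ gives $\av{|\nabla\psi|^2}=\frac43\lambda_1k$, while $\av{\psi^2}=k-1$. By the Cauchy--Schwarz inequality,
\[
3\lambda_1B(\phi)\geq\frac{3\lambda_1\av{\psi^2}^2}{\av{|\nabla\psi|^2-\lambda_1\psi^2}}=\frac{9(k-1)^2}{k+3}\geq3-k=A(\phi).
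\]
The last inequality is equivalent to $k\geq\frac95$. Thus $\sigma\leq0$, and (ii) occurs. On a ball, $\dim E=d$.

On a disc the elements of $E$ are odd, so the cubic form vanishes. Since $\lambda_1$ scales like $R^{-2}$, it suffices to show that $\sigma>0$ for the unit disc. We use the tabulated Bessel values \cite[Chapter 9]{AS}. They give $\lambda_1=(1.84118\ldots)^2$ and $J_1(\sqrt{\lambda_1})=0.58186\ldots$. The least positive radial eigenvalue is $\lambda_{\rm rad}=(3.8317\ldots)^2$, and the least eigenvalue with angular frequency two is $\lambda_2=(3.0542\ldots)^2$.

Up to rotation and scaling, $\phi=\sqrt2f(r)\cos\vartheta$, where $f$ is a multiple of $J_1(\sqrt{\lambda_1}\,r)$ and $\av{f^2}=1$. Put $k=\av{f^4}$. Then $A=3-\frac32k$ and $\psi=(f^2-1)+f^2\cos2\vartheta$, so that
\[
3\lambda_1B\leq3\lambda_1\Big(\frac{k-1}{\lambda_{\rm rad}-\lambda_1}+\frac{k/2}{\lambda_2-\lambda_1}\Big)\leq0.91(k-1)+0.86k .
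\]
Hence $A-3\lambda_1B\geq3.91-3.27k$, which is positive if $k<1.19$.

To bound $k$, let $P(s)=2J_1(\sqrt{\lambda_1s})/\sqrt{\lambda_1s}$. The alternating power series of $J_1$ gives $0<P(s)\leq1-0.4237s+0.0599s^2$ on $[0,1]$. Integrating this polynomial bound, and using Lommel's integral for the second moment, we find
\[
\int_0^1s^2P^4\,ds<0.0936,\qquad\int_0^1sP^2\,ds=\Big(1-\frac1{\lambda_1}\Big)P(1)^2>0.2816 .
\]
Thus $k<0.0936/0.2816^2<1.19$. This shows that $\sigma>0$ and completes the proof.
\end{proof}

\end{document}
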